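\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\obM}{\overline{\mathbf{M}}}

\begin{document}

\title[Stable maps of higher degree]{Stable maps of higher degree to the moduli space of rank 2 bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

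\begin{abstract}
Let $\cN$ be the moduli space of rank 2 stable bundles with fixed odd determinant on a curve $X$ of genus $g\ge3$. Kiem showed that $\obM_{0,0}(\cN,2)$ consists of two normal components meeting transversely. We find all irreducible components of $\obM_{0,0}(\cN,d)$ for $d=3,4$ and every $X$. There are three for $d=3$, and we describe their intersections. For $d=4$ there are five, seven or eight, the last case occurring exactly for hyperelliptic curves of genus at least 6. In every degree we determine the largest component and decide which chains of curves in linear subspaces of $\cN$ form components. The number of components grows exponentially with $d$. Finally, every singularity type defined over $\zz$ occurs on $\obM_{0,0}(\cN,d)$, for every curve of large genus and every large $d$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus $g\ge3$ with a base point $x$, and $J=Pic^0(X)$. We write $\cN$ for the moduli space of stable bundles of rank 2 and determinant $\cO_X(-x)$. Degrees of curves in $\cN$ are measured by the ample generator of $Pic(\cN)$. The following question is due to Kiem \cite{Kiem}.

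\begin{problem}\label{prob}
Give an explicit description of the space $\bM_d=\obM_{0,0}(\cN,d)$ of genus 0 stable maps of degree $d$.
\end{problem}

Every component of $\bM_d$ has at least the expected dimension $3g-6+2d$. The space $\bM_1$ is a Grassmannian bundle over $J$ \cite{Munoz}. The main theorem of \cite{Kiem} says that $\bM_2$ has two components. Both are Kirwan partial desingularizations, hence normal, and they meet transversely along a locus lying over the curve
\[\tX=\{\xi\in J\mid \xi^2\cong\cO_X(y-x)\text{ for some }y\in X\}.\]

For $d\ge3$, Castravet \cite{Cas} found the components whose general member has irreducible domain; see \cite{MT} for higher rank. One of them, her \emph{nice component} $\bR_d$, has the expected dimension. Chung and Lee \cite{CL} studied cubics in a single blown-up extension space $Bl_X\pp^{g+1}\subset\cN$. They found that for this smaller target there is a second component, made of unions of a conic and a line. To our knowledge the components of $\bM_d$ itself have not been determined for any $d\ge3$.

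To state our results, recall that for $\xi\in J$ the extensions of $\xi$ by $\xi^{-1}(-x)$ form a linear space $\pp_\xi\cong\pp^{g-1}$ in $\cN$. These spaces are the fibers of a projective bundle $P\to J$. We call a nonconstant map from a connected curve \emph{linear} if its image lies in some $\pp_\xi$, and we call $\xi$ its \emph{label}. Consider the closures of the following irreducible loci.
\begin{itemize}
\item $\bE_d$: linear maps of degree $d$.
\item $\bZ_{n_1,\dots,n_k}$: chains of linear maps $\pp^1\to\cN$ of degrees $n_1,\dots,n_k$, in which consecutive labels are distinct and consecutive nodes have distinct images.
\item $\bZ_H$: a Hecke curve glued to a linear conic.
\item $\bS_2$: four lines attached to a contracted component, two with one label and two with another.
\item $\bS_4$: four lines with distinct labels attached to a contracted component. This locus is nonempty only when $X$ is hyperelliptic.
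\end{itemize}

\begin{theorem}\label{thmA}
(1) $\bM_3$ has exactly three irreducible components, $\bR_3$, $\bE_3$ and $\bZ_{2,1}$, of dimensions $3g$, $5g-4$ and $4g-3$. Only $\bE_3$ is normal.

(2) The irreducible components of $\bM_4$ are exactly the following.
\[
\begin{array}{c|c|l}
\text{component}&\text{dimension}&\text{occurs when}\\ \hline
\bR_4&3g+2&\text{always}\\
\bE_4&6g-4&\text{always}\\
\bZ_{3,1},\ \bZ_{2,2}&5g-3&\text{always}\\
\bZ_H&4g-1&\text{always}\\
\bZ_{1,2,1}&4g-2&g\ge4\\
\bS_2&5g-6&g\ge4\\
\bS_4&4g-4&g\ge6\text{ and $X$ is hyperelliptic}
\end{array}
\]
\end{theorem}

Thus 4 is the first degree in which the number of components depends on the curve and not only on its genus. The points and the pairwise intersections of the components of $\bM_3$ are described in Propositions \ref{two} and \ref{cubic} and Corollary \ref{meet}. In arbitrary degree we prove the following.

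\begin{theorem}\label{thmB}
Let $d\ge2$.

(1) $\bE_d$ is isomorphic to the smooth stack $\obM_{0,0}(P/J,d)$. It is a component of dimension $gd+2g-4$, and all other components have smaller dimension.

(2) Let $n_1+\dots+n_k=d$ with $n_i\ge1$. Then $\bZ_{n_1,\dots,n_k}$ is a component of $\bM_d$ if and only if
\begin{equation}\label{crit}
(g-2)\sum_{l=i}^j(n_l-1)\ge j-i\qquad\text{for all }i\le j.
\end{equation}

(3) The number of components of $\bM_d$ lies between $\frac12F_{d-1}$ and $c^d$. Here $F_n$ is the $n$th Fibonacci number and $c$ depends only on $X$.
\end{theorem}

By contrast, the number of Castravet's components is polynomially bounded in $d$. One may still hope that the local structure of $\bM_d$ stays mild, as it does for $d=2$. Our last result shows that it does not: Murphy's law in the sense of Vakil \cite{Vakil} holds. Two germs have the same \emph{singularity type} if their complete local rings become isomorphic after adjoining finitely many formal variables to each.

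\begin{theorem}\label{thmC}
Let $V$ be a scheme of finite type over $\zz$ and let $p\in V(\cc)$. There are integers $g_0,d_0$ with the following property. For every curve $X$ of genus $g\ge g_0$ and every $d\ge d_0$, the space $\bM_d$ has the singularity type of $(V_\cc,p)$ at some stable map without automorphisms.
\end{theorem}

For instance, $\bM_d$ has generically nonreduced components when $g$ and $d$ are large. A solution of Problem \ref{prob} for all $g$ and $d$ would have to account for every singularity defined over $\zz$. We do not obtain a complete list of components for any $d\ge5$.

Here is the plan. In \S2 we collect facts on rational curves in $\cN$. In \S3 we give a criterion for nodes to be unsmoothable and prove parts (1) and (2) of Theorem \ref{thmB}. Theorem \ref{thmA} is proved in \S4, Theorem \ref{thmB} (3) in \S5, and Theorem \ref{thmC} in \S6. Spaces of stable maps are regarded as stacks. We use freely that $\obM_{0,k}(\pp^{g-1},n)$ is smooth and irreducible of dimension $gn+g-4+k$ \cite{FP}.

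\section{Rational curves in $\cN$}

Most of this section is known. Proofs are included where we need a particular form of a statement.

\subsection{Extensions of line bundles}
For $\xi\in Pic^k(X)$ with $k\ge0$, put $A_\xi=\xi^2(x)$ and $s=\deg A_\xi=2k+1$. The nonsplit extensions
\[0\to\xi^{-1}(-x)\to E\to\xi\to0\]
form the space $\pp_\xi=\pp H^1(A_\xi^{-1})\cong\pp^{s+g-2}$. Let $\pp_\xi^\circ$ be its stable part. As $\xi$ varies these form a smooth variety $P_s$, the moduli space of bundles $E\in\cN$ with a line subbundle of degree $-k-1$. Let $\theta:P_s\to\cN$ forget the subbundle. For $k=0$ all extensions are stable, $P_1=P$, and $\theta$ embeds each $\pp_\xi$ linearly \cite[6.18]{NR}.

The traceless endomorphisms of the universal extension map onto $A_\xi\boxtimes\cO(-1)$, and the kernel consists of those preserving the subbundle. Taking cohomology along $X$ gives an exact sequence on $\pp_\xi^\circ$ (cf. \cite[\S6]{Kiem}):
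\begin{equation}\label{tan}
0\to H^0(A_\xi)\otimes\cO(-1)\to TP_s\to\theta^*T\cN\to H^1(A_\xi)\otimes\cO(-1)\to0.
\end{equation}
On $\pp_\xi^\circ$ the bundle $TP_s$ is an extension of a trivial bundle by $T\pp_\xi$. Hence
\begin{equation}\label{convex}
H^1(\pp^1,b^*TP_s(-1))=0\qquad\text{for all }b:\pp^1\to P_s.
\end{equation}

For an effective divisor $D$, we call the elements of $H^0(A_\xi^{-1}(D)/A_\xi^{-1})$ \emph{principal parts}. The coboundary map to $H^1(A_\xi^{-1})$ is denoted by $\partial$.

\begin{lemma}\label{pp}
Let $E$ be the extension with class $e\in H^1(A_\xi^{-1})$.

(1) The lifts $\xi(-D)\to E$ of the inclusion $\xi(-D)\subset\xi$ correspond bijectively to the principal parts $\pi$ with $\partial\pi=e$. The lift is a subbundle exactly when $\pi$ generates $A_\xi^{-1}(D)/A_\xi^{-1}$. The same holds over an Artin local ring, with $D$ a relative divisor.

(2) Suppose $E$ is stable and the lift is a subbundle with quotient $\xi'$. Then $A_{\xi'}=A_\xi^{-1}(2D)$, and the composite
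\[H^1(A_\xi^{-1})\to T_{[e]}\pp_\xi\to T_E\cN\to H^1(A_{\xi'})\]
is, up to a nonzero scalar, induced by $A_\xi^{-1}\subset A_\xi^{-1}(2D)$. In particular it is surjective.
\end{lemma}

\begin{proof}
(1) Compare a lift with local splittings of $E$ to obtain $\pi$. This is a bijection because $H^0(A_\xi^{-1})=0$. The lift vanishes at a point of $D$ exactly when $\pi$ fails to have a pole of full order there.

(2) Let $L,L'$ be the kernels of $E\to\xi,\xi'$. The composite comes from $Hom(\xi,L)\to End_0E\to Hom(L',\xi')$. This is multiplication by the maps $L'\to\xi$ and $L\to\xi'$, each of which has divisor $D$.
\end{proof}

An extension is unstable only if $\xi(-D)$ lifts for some $D$ of degree $k$. So the unstable locus has dimension at most $2k-1$, that is, codimension at least $g$ in $\pp_\xi$.

\subsection{Irreducible curves}
We recall the classification of \cite{Bros}, \cite{Cas} and \cite[\S3]{Kiem}. Let $b:\pp^1\to\cN$ be nonconstant, and let $\cE$ be the corresponding bundle on $X\times\pp^1$. Twist $\cE$ so that its restriction to a general $\{z\}\times\pp^1$ is $\cO(n)\oplus\cO$ with $n\ge0$.

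If $n=0$, the degree of $b$ is even. The maps of degree 2 of this kind are the \emph{Hecke curves}. Such a curve consists of the kernels of the surjections $F\to\cc_y$, where $F$ is a stable bundle with determinant $\cO_X(y-x)$.

If $n>0$, there is a unique exact sequence
\begin{equation}\label{bros}
0\to\xi^{-1}(-x)\boxtimes\cO(n)\to\cE\to\xi\otimes\cI_W\to0
\end{equation}
with $W$ finite and $\deg\xi\ge0$. The degree of $b$ is $ns+2\,\mathrm{length}(W)$, where $s=\deg A_\xi$. If $s=1$, then $W$ is empty and $b$ is linear.

So a nonlinear map of degree at most 3 is a Hecke curve or a line in some $\pp_\zeta^\circ$ with $\deg\zeta=1$. Castravet's theorem \cite[II, Theorem 1.2]{Cas} says for $d=3,4$ that every map $\pp^1\to\cN$ of degree $d$ lies in $\bR_d\cup\bE_d$.

Let $\cH_0$ be the space of Hecke curves with a marked point. It is open in the projectivized universal bundle over $\cN\times X$. Its fiber over $E\in\cN$ is the complement in $\pp E$ of the sections given by subbundles of degree $-1$. There are finitely many of these by Lemma \ref{mult} below. Hence $\cH_0\to\cN$ is smooth and its fibers are irreducible surfaces.

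\subsection{Intersections of the linear spaces}
Let $\xi\ne\xi'$ be in $J$. By \cite[6.19]{NR}, the spaces $\pp_\xi$ and $\pp_{\xi'}$ meet if and only if $\xi\xi'\cong\cO_X(y-x)$ for some $y\in X$, and then they meet in one point. By Lemma \ref{pp} this point is
\[\phi_\xi(y)=\partial H^0(A_\xi^{-1}(y)/A_\xi^{-1})\in\pp_\xi.\]
The map $\phi_\xi$ is given by the complete linear system $|K_X\otimes A_\xi|$, so its image spans $\pp_\xi$.

Let $Y_k\subset P^k$ be the set of $k$-tuples of points with distinct labels and the same image in $\cN$. Thus $Y_2$ is parametrized by $(J\times X)-\tX$ and has dimension $g+1$. The next lemma is essentially a count of maximal subbundles, for which see \cite{LN}.

\begin{lemma}\label{mult}
$Y_3$ is irreducible of dimension 3. The same holds for $Y_4$ if $X$ is hyperelliptic, and otherwise $Y_4$ is empty. $Y_5$ is always empty.
\end{lemma}

\begin{proof}
Given a point of $Y_3$, define $y_l$ by $\xi_i\xi_j\cong\cO_X(y_l-x)$ for $\{i,j,l\}=\{1,2,3\}$. The $y_l$ are distinct because the $\xi_i$ are. The line bundle $M=\xi_i(y_i)$ is independent of $i$, and $M^2\cong\cO_X(y_1+y_2+y_3-x)$. These data determine the point. They vary in an \'etale cover of an open subset of $X^3$, and the cover is connected since $\pi_1(X)\to\pi_1(J)$ is onto.

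Conversely, take such data and three distinct lines $\ell_i\subset\cc^2$. Let $E\subset M\otimes\cc^2$ consist of the sections whose value at $y_i$ lies in $\ell_i$. Line subbundles of $E$ correspond to maps $\varphi:X\to\pp^1$, and the subbundle given by $\varphi$ has degree
\[1-\deg\varphi-\#\{i\mid\varphi(y_i)\ne\ell_i\}\le-1.\]
So $E$ is stable. Equality holds for the three constants $\ell_i$, whose quotients are $M(-y_i)$. It holds for no other map except a map of degree 2 with $\varphi(y_i)=\ell_i$ for all $i$. Such a map exists exactly when $X$ is hyperelliptic and no two $y_i$ are conjugate, and it is then unique.
\end{proof}

\begin{lemma}\label{pairs}
Fix a line bundle $\Lambda$ and integers $k,k'$ with $k+k'=\deg\Lambda+2$. Rank 2 bundles with determinant $\Lambda$, together with two distinct line bundle quotients $\eta,\eta'$ of degrees $k,k'$, depend on at most $g+3$ parameters.
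\end{lemma}

\begin{proof}
Such a bundle is the subsheaf of $\eta\oplus\eta'$ of pairs matched by an isomorphism $\eta|_D\cong\eta'|_D$, where $D$ is effective of degree 2 and $\eta\eta'\cong\Lambda(D)$. There are $g$ parameters for $\eta$, two for $D$, and one for the isomorphism up to scale.
\end{proof}

\section{Linear stable maps and their chains}

We first treat $\bE_d$, and then turn to deformations of reducible maps.

\medskip
\noindent\underline{Proof of Theorem \ref{thmB} (1)}.
The proper morphism $\obM_{0,0}(P/J,d)\to\bM_d$ preserves automorphism groups. It is injective on points because two spaces $\pp_\xi$ share at most one point. By \eqref{tan}, the kernel of its differential at $b:C\to\pp_\xi$ is a quotient of $H^0(A_\xi)\otimes H^0(C,b^*\cO(-1))=0$. So it is a closed immersion. Its source has dimension $gd+2g-4$.

Now let $b:\pp^1\to\cN$ be nonlinear of degree $e>0$. The Leray spectral sequence and Serre duality give
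\[h^1(b^*T\cN(-1))=h^0\big(End_0\cE\otimes(K_X\boxtimes\cO(-1))\big).\]
Restrict a section on the right to a general $\{z\}\times\pp^1$. If $n=0$ it vanishes. If $n>0$ it factors through a twisted map from the quotient in \eqref{bros} to the subsheaf, so the right side is at most $n\,h^0(K_X\otimes A_\xi^{-1})$. Here $s\ge3$, so $n\le e-2$, and $h^0(K_X\otimes A_\xi^{-1})\le g-2$ by Clifford's theorem. In both cases
\[h^0(b^*T\cN(-1))\le2e+(e-2)(g-2)=ge-2g+4.\]
Hence nonlinear maps with irreducible domain form a locus in $\bM_e$ of dimension at most $ge+g-2<\dim\bE_e$.

It also follows that for every $e\ge0$, the maps $\pp^1\to\cN$ of degree $e$ with a prescribed value at $\infty$ depend on at most $ge$ parameters. For linear maps this uses Lemma \ref{mult}. Build a stable map one component at a time, starting from a nonconstant one. Each further component of degree $e$ adds at most $1+ge-2$ to the dimension. So the maps with $\delta$ nodes form a locus of dimension at most $gd+2g-4-\delta$. \qed

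\begin{lemma}\label{lower}
Cut the domain of $f\in\bM_d$ at $\delta$ nodes. Suppose that $k$ of the pieces are linear, of degrees $n_1,\dots,n_k$. Then
\[\dim_f\bM_d\ge3g-6+2d+(g-2)\sum_i(n_i-1)-\delta.\]
\end{lemma}

\begin{proof}
Move these $k$ pieces as pointed stable maps to $P$, and the others as pointed stable maps to $\cN$. The dimension of $\bE_n$ exceeds the expected dimension of $\bM_n$ by $(g-2)(n-1)$. Each cut gives two marked points and $3g-3$ matching equations, and the gluing morphism has finite fibers. Adding up gives the bound.
\end{proof}

Let $f:C\to\cN$ be a stable map and let $B_1,\dots,B_k$ be some of the irreducible components of $C$. Assume that $f|_{B_i}=\theta\circ b_i$, where $b_i:B_i\to\pp^\circ_{\xi_i}\subset P_{s_i}$ has degree $n_i\ge1$ and $H^0(A_{\xi_i})=0$. By \eqref{tan}, $\theta$ is an immersion along $b_i$, with normal bundle
\[N_i=H^1(A_{\xi_i})\otimes\cO_{B_i}(-n_i).\]
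Let $\Sigma_i$ be the set of nodes on $B_i$ and put $\Sigma=\bigcup\Sigma_i$. Fix coordinates on both branches of each node. For $p\in\Sigma_i$, let $u$ be the coordinate on $B_i$ and $v$ the other one, and let $w_{i,p}\in N_i|_p$ be the class of $df(\partial/\partial v)$. The following criterion rests on the familiar relation between smoothings of nodes and poles of normal fields (cf. \cite[\S2]{GHS}).

\begin{lemma}\label{rigid}
Consider scalars $c_p$, $p\in\Sigma$, and sections $\nu_i\in H^0(N_i(\Sigma_i))$ with polar part $c_pw_{i,p}/u$ at each $p\in\Sigma_i$. Suppose these exist only when all $c_p$ are zero. Then in any deformation of $f$ over an Artin local ring, no node in $\Sigma$ is smoothed, and each $b_i$ extends uniquely to a lift of the deformed map on the deformed $B_i$.
\end{lemma}

\begin{proof}
We use induction on the length of the base ring $R$. Take $0\ne\epsilon\in\mathfrak m_R$ with $\epsilon\mathfrak m_R=0$, and assume the conclusion over $R/\epsilon$. Then at $p\in\Sigma$ the deformed curve has analytic equation $uv=c_p\epsilon$ for some $c_p\in\cc$.

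On $B_i-\Sigma_i$, extend the given lift locally from $R/\epsilon$ to $R$ and compose with $\theta$. The result differs from the deformed map $f_R$ by $\epsilon$ times a section of $f^*T\cN$. Its class $\nu_i$ in $N_i$ does not depend on the extension. A lift of $f_R$ exists exactly when $\nu_i=0$, and it is then unique because $\theta$ is an immersion.

Near $p\in\Sigma_i$, let $h$ be a function vanishing on the branch of $\theta(P_{s_i})$ through $b_i(p)$. By induction $f_R^*h=va+\epsilon a'$ for some functions $a,a'$, and $a(p)=dh(w_{i,p})$. Where $u\ne0$ we get
\[f_R^*h=\epsilon\,(c_pa/u+a').\]
So $\nu_i$ has polar part $c_pw_{i,p}/u$. By hypothesis all $c_p$ vanish. Then $\nu_i\in H^0(N_i)=0$. Thus $f_R^*h$ vanishes on the deformed $B_i$ away from $p$, hence also at $p$, and the lift extends over $p$.
\end{proof}

\noindent\underline{Proof of Theorem \ref{thmB} (2)}.
Put
\[\varepsilon(i,j)=(g-2)\sum_{l=i}^j(n_l-1)-(j-i).\]
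We may assume $k\ge2$. The labels of a chain $B_1\cup\dots\cup B_k$ vary in an open subset of $J\times X^{k-1}$, and they determine the images of the nodes. Given the labels, an end component of degree $n$ moves in an irreducible family of dimension $gn-2$. An inner one moves in an irreducible family of dimension $g(n-1)$. So $\bZ=\bZ_{n_1,\dots,n_k}$ is irreducible, and
\begin{equation}\label{dimZ}
\dim\bZ=3g-6+2d+\varepsilon(1,k).
\end{equation}

Suppose $\varepsilon(i,j)<0$. Cut a general $f\in\bZ$ at all nodes except those inside $B_i\cup\dots\cup B_j$. Lemma \ref{lower} gives $\dim_f\bM_d\ge\dim\bZ-\varepsilon(i,j)$, so $\bZ$ is not a component.

Now assume \eqref{crit}, and let $f\in\bZ$ be general. Each label is general in $J$, so $H^0(A_{\xi_i})=0$ and $h^1(A_{\xi_i})=g-2$. We claim that all $w_{i,p}$ are nonzero. For $g\ge4$ we also claim that the two vectors on an inner component give distinct lines in $H^1(A_{\xi_i})$.

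These are open conditions, so we may treat one $i$ at a time. Fix $B_i$ and $\xi_{i\pm1}$, and vary the two remaining parts of the chain independently. If $B_{i+1}$ is an inner line, it joins the node to a general point of $\phi_{\xi_{i+1}}(X)$. Otherwise its direction at the node is general. In both cases the possible directions span the tangent space of $\pp_{\xi_{i+1}}$. By Lemma \ref{pp} (2) their images span $H^1(A_{\xi_i})$. The same holds for $B_{i-1}$, and the claims follow.

We check the hypothesis of Lemma \ref{rigid}. If some $c_p$ is nonzero, take a maximal subchain $B_i\cup\dots\cup B_j$, $i<j$, with $c_p\ne0$ at all its internal nodes. Then $\nu_i$ and $\nu_j$ have exactly one pole each, so $n_i=n_j=1$. For $i<l<j$ the section $\nu_l$ has two poles, so $n_l\le2$. If $n_l=2$, then $N_l(\Sigma_l)$ is trivial and the two vectors $w_{l,p}$ give the same line, which forces $g=3$. Therefore $\varepsilon(i,j)\le(j-i-1)-(j-i)<0$, contrary to \eqref{crit}.

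By the lemma, every stable map near $f$ is a chain of linear maps of the same degrees. So $\bZ$ is a component. \qed

\begin{proposition}\label{two}
$\bZ_{a,b}$ consists of the maps glued from two pointed linear stable maps of degrees $a$ and $b$ whose labels are either distinct, or equal and in $\tX$. For $d\ge3$ the component $\bZ_{d-1,1}$ is not normal.
\end{proposition}

\begin{proof}
Consider the pairs $(z,y)\in P\times X$, $z\in\pp_\xi$, such that $\partial H^0(A_\xi^{-1}(y)/A_\xi^{-1})$ is contained in the line $z$. This locus is cut out by $g-1$ equations, so its components have dimension at least $g+1$. It is the union of $Y_2$ and the $g$-dimensional set where $A_\xi\cong\cO_X(y)$. Hence $Y_2$ is dense in it. So the closure $\overline Y_2\subset P\times P$ is obtained by adding the points $(z,z)$ with label in $\tX$.

The evaluation maps $\obM_{0,1}(P/J,n)\to P$ are locally trivial with irreducible fibers. Therefore
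\[\obM_{0,1}(P/J,a)\times_P\overline Y_2\times_P\obM_{0,1}(P/J,b)\]
is irreducible and proper, and gluing maps it onto $\bZ_{a,b}$. This proves the first statement.

For $(a,b)=(d-1,1)$ the gluing map is finite and birational. Attach $d$ distinct concurrent lines in $\pp_\xi$, $\xi\in\tX$, to a contracted $\pp^1$. This stable map has no automorphisms and has $d$ preimages, so it is not a normal point.
\end{proof}

\section{Moduli spaces of stable maps of degree 3 and 4}

This section contains the proof of Theorem \ref{thmA}.

\subsection{The irreducible components}
The locus $\bZ_H$ is the closure of the image of $\cH_0\times_\cN\obM_{0,1}(P/J,2)$, so it is irreducible of dimension $2+(4g-3)$. A member of $\bS_2$ or $\bS_4$ is given by a point of $Y_2$ or $Y_4$, four lines through that point, and a point of $\obM_{0,4}$. So these loci are irreducible of dimensions $5g-6$ and $4g-4$. The dimensions of the loci of chains come from \eqref{dimZ}.

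Let $d\in\{3,4\}$ and let $Z$ be a component of $\bM_d$. Let $f:C\to\cN$ be a general member, so that $\dim_f\bM_d=\dim Z$. This is at least $3g$ for $d=3$ and at least $3g+2$ for $d=4$. We first show that $f$ lies in one of the listed loci. If $C$ is irreducible, this is Castravet's theorem. So let $C$ be reducible.

\medskip
\noindent\emph{Case 1: some nonconstant component of $C$ is not linear.}

If this component has degree 3, then $d=4$. The map is then a line in some $\pp_\zeta\cong\pp^{g+1}$ glued to a line in some $\pp_\xi\cong\pp^{g-1}$. By Lemma \ref{pairs} such maps depend on at most $(g+3)+g+(g-2)=3g+1$ parameters, which is too few.

So it is a Hecke curve, given by a bundle $F$ and a point $y$. Suppose the rest of $C$ is connected. Attaching a Hecke curve to a stable map adds three parameters. Starting from $\bM_1$ we get dimension $3g-1$, and starting from the component of Hecke curves in $\bM_2$ we get $3g+1$. Both are too small. The other component of $\bM_2$ is $\bE_2$, which gives $f\in\bZ_H$.

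Otherwise $d=4$, and two lines are attached at distinct points $t_1,t_2$ of the Hecke curve. They give subsheaves $L_1,L_2\subset F$ of degree $-1$, which are subbundles since $F$ is stable. The fiber $L_i|_y$ determines $t_i$, so $L_1\ne L_2$. Lemma \ref{pairs} gives at most $1+(g+3)+2(g-2)=3g$ parameters, again too few.

\medskip
In the remaining cases all nonconstant components are linear. Let $n$ be the largest degree of a connected linear subcurve. Choose such a subcurve $B$ of degree $n$, maximal under inclusion, and let $\xi$ be its label. The components adjacent to $B$ are then nonconstant, with labels other than $\xi$.

\medskip
\noindent\emph{Case 2: $n\ge d-1$.} Then $f$ lies in $\bE_d$ or, by Proposition \ref{two}, in $\bZ_{d-1,1}$.

\medskip
\noindent\emph{Case 3: $d=4$, $n=2$, and the rest of $C$ is connected.}

If the rest is linear, then $f\in\bZ_{2,2}$. If not, it is a chain of two lines with distinct labels. The inner line passes through two distinct points which are determined by the labels. So there are at most $(g+2)+(2g-2)+(g-2)=4g-2$ parameters. But Lemma \ref{lower} gives $\dim Z\ge4g-1$.

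\medskip
\noindent\emph{Case 4: $d=4$, $n=2$, and two lines are attached to $B$.}

Let $p_1,p_2$ be the attaching points and $\xi_1,\xi_2$ the labels of the lines. Lemma \ref{lower} gives $\dim Z\ge4g-2$.

If $f(p_1)\ne f(p_2)$, then $f\in\bZ_{1,2,1}$. Indeed, by homogeneity, maps with smooth domain are dense in each fiber of $\obM_{0,2}(\pp_\xi,2)$ over a pair of distinct points.

Suppose $f(p_1)=f(p_2)$. The locus in $\obM_{0,2}(\pp^r,2)$ where the first point goes to a given point is irreducible of dimension $2r+1$. So the locus where both points do has dimension at most $2r$. If $\xi_1\ne\xi_2$, Lemma \ref{mult} now gives at most $3+(2g-2)+2(g-2)=4g-3$ parameters. Hence $\xi_1=\xi_2$.

If $p_1,p_2$ lie in different connected components of their fiber in $B$, then $B$ is a double cover of a line. This gives at most $(g+1)+(g-2)+2+2(g-2)=4g-3$ parameters. So $p_1,p_2$ lie on the same maximal connected contracted subcurve. The rest of $B$ is either one branch of degree 2 or two lines. Accordingly $f\in\bZ_{2,2}$ or $f\in\bS_2$.

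\medskip
\noindent\emph{Case 5: $n=1$.}

Now $f$ consists of $d$ lines. Lines that meet at a node, or along a connected contracted subcurve, have distinct labels. A line with two or more nodes is determined by the labels, and a line with one node adds $g-2$ parameters. The possibilities are as follows.
\[
\begin{array}{c|l|c|c}
d&\text{shape}&\text{labels}&\text{total}\\ \hline
3&\text{chain}&g+2&3g-2\\
3&\text{three concurrent lines}&3&3g-3\\
4&\text{chain}&g+3&3g-1\\
4&\text{three lines attached to a fourth}&\le5&\le3g-1\\
4&\text{three concurrent lines, a fourth on one of them}&4&3g-2\\
4&\text{four concurrent lines}&3&4g-4
\end{array}
\]
In the fourth row, three distinct points $\phi_\xi(y_i)$ are collinear, where $\xi$ is the label of the central line. Hence $\partial$ has a kernel on $D=y_1+y_2+y_3$. So $A_\xi^{-1}(D)$ is effective of degree 2, which leaves at most $3+2$ parameters. The first five rows are too small. The last row, which includes a cross-ratio, is $\bS_4$.

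\medskip
Thus $Z$ is one of the listed loci. For $d=3$ all three are components, by Theorem \ref{thmB} and Castravet's theorem.

For $d=4$, the conditions in the last column of Theorem \ref{thmA} (2) say exactly that the locus is nonempty of dimension at least $3g+2$. So they are necessary. It remains to exclude inclusions among the loci satisfying them. We know that $\bR_4$ is a component, and by dimension it contains none of the others. The general members of the others have the following invariants.
\[
\begin{array}{l|ccccccc}
&\bE_4&\bZ_{3,1}&\bZ_{2,2}&\bZ_H&\bZ_{1,2,1}&\bS_2&\bS_4\\ \hline
n&4&3&2&2&2&2&1\\
\text{nodes}&0&1&1&1&2&4&4\\
\text{nodes splitting the degree as }2+2&0&0&1&1&0&0&0
\end{array}
\]
None of these numbers decreases under specialization. This leaves four possible inclusions:
\[\bZ_{2,2}\subset\bZ_H,\quad\bS_2\subset\bZ_{1,2,1},\quad\bS_2\subset\bS_4,\quad\bZ_H\subset\bZ_{2,2}.\]
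In the first three the loci are distinct and the left one has at least the dimension of the right one. The last is impossible because a Hecke curve is not linear. This proves the lists in Theorem \ref{thmA}.

\subsection{The nice component in degree 3}
For $\zeta\in Pic^1(X)$, the unstable locus in $\pp_\zeta\cong\pp^{g+1}$ is the curve $X$, embedded by $|K_X\otimes A_\zeta|$. A divisor $D$ of degree 3 on $X$ is collinear if and only if $A_\zeta\cong\cO_X(D)$, and no divisor of degree 4 is collinear.

We use Bertram's resolution (\cite[Theorem 1]{Ber}; see also \cite{Tha} and \cite[\S2]{CL}). The map $\theta$ extends to a morphism $Bl_X\pp_\zeta\to\cN$ which sends the exceptional fiber over $y$ isomorphically onto $\pp_{\zeta(-y)}$. It is defined by the kernel of the map from the universal extension to its destabilizing quotient over the exceptional divisor. This construction works in the family over $Pic^1(X)$.

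Let $\Gamma$ be the closure of the locus of lines missing $X$, in the space of stable maps to this family of blowups. Composition and stabilization give a proper morphism $\Gamma\to\bR_3$. It is birational by the uniqueness of \eqref{bros}. For a fixed $\zeta$ with $H^0(A_\zeta)=0$, the following description is in \cite{CL}.

\begin{proposition}\label{cubic}
The points of $\Gamma$ are exactly the following maps. Take a line $l\subset\pp_\zeta$ and write $D=l\cap X=\sum m_yy$. To its proper transform $\tilde l$ attach, over each $y\in D$, any pointed stable map of degree $m_y$ to $\pp_{\zeta(-y)}$.
\end{proposition}

\begin{proof}
A point of $\Gamma$ consists of some $\tilde l$ and tails in exceptional fibers. Write it as the limit of a one-parameter family of lines missing $X$, and pull back the exceptional divisor to this family. The part lying over a given $y$ is a Cartier divisor supported in the special fiber, so it has degree 0 on that fiber. It has degree $m_y$ on $\tilde l$. Hence the tail over $y$ has degree $m_y$.

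Conversely, fix $l$, and let $r$ be the number of distinct points of $D$. The pairs $(\zeta,l)$, with $r$ points $t_y\in l$ near those of $D$, form a smooth germ $U$ of dimension $3g+r$. Near each $y$, restrict $g$ local equations of $X$ to the moving line and expand them at $t_y$ as $\sum_jw_{y,j}t^j$, with $w_{y,j}\in\cc^g$. The coefficients with $j<m_y$ define a map
\[\rho:U\to\cc^{g\deg D}.\]
The scheme $\rho^{-1}(0)$ parametrizes $\zeta$, a divisor on $X$ with multiplicities $m_y$, and a line containing that divisor. For $\deg D=1$ or $2$ it is clearly smooth, of dimension $2g+1$ or $g+r$ respectively. For $\deg D=3$ it is the preimage, under $(\zeta,D)\mapsto A_\zeta^{-1}(D)$, of the Brill--Noether scheme $W^0_0$, which is the reduced point $\cO_X$. So it is smooth of dimension $r$. In every case the codimension is $g\deg D$, and therefore $\rho$ is a submersion.

Choose general $a_{y,j}\in\cc^g$ and an arc in $U$ along which $w_{y,j}=\lambda^{m_y-j}a_{y,j}$ for $j<m_y$. Substitute $t=\lambda t'$ and divide by $\lambda^{m_y}$. As $\lambda\to0$ the expansion tends to
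\[\sum_{j<m_y}a_{y,j}t'^j+w_{y,m_y}(0)\,t'^{m_y},\]
which has no zeros. So the nearby lines miss $X$, and their limit has this map as its tail over $y$. Such tails are dense among all the tails allowed in the statement.
\end{proof}

For $\xi\in\tX$ with $A_\xi\cong\cO_X(y)$, put $\zeta=\xi(y)$. Then $3y$ lies on a line $l\subset\pp_\zeta$. Let $o_\xi\in\pp_\xi$ be the point where $\tilde l$ meets the exceptional fiber.

\begin{corollary}\label{meet}
(1) $\bE_3\cap\bZ_{2,1}$ consists of the linear maps with reducible domain and label in $\tX$.

(2) $\bR_3\cap\bE_3$ consists of the linear maps with label $\xi\in\tX$ whose image contains $o_\xi$.

(3) $\bR_3\cap\bZ_{2,1}$ consists of the maps in (2) with reducible domain, and the maps of Proposition \ref{cubic} with $D=2y$ or $D=2y+y'$, $y'\ne y$.

(4) $\bR_3$ is not normal.
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{two}.

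The curve $\tilde l$ has degree $3-\deg D$ in $\cN$. If $D=0$, it is not linear. If $\deg D=1$, the modified bundle restricts to an extension of $\cO$ by $\cO$ on a general $\{z\}\times\tilde l$, so $\tilde l$ is a Hecke curve. If $\deg D=2$, it is a line with label $\zeta^{-1}(D-x)$, by Lemma \ref{pp}. This label differs from $\zeta(-y)$, since otherwise $A_\zeta\cong\cO_X(D+y)$ and $D+y\subset l$. Tails over distinct points have distinct labels.

So the map has a linear subcurve of degree at least 2 exactly when $D$ is nonreduced, and it is linear exactly when $D=3y$. This gives (2) and (3).

A plane cubic in $\pp_\xi$ with a node at $o_\xi$ has exactly two preimages in $\Gamma$. So (4) follows from Zariski's main theorem.
\end{proof}

Together with Theorem \ref{thmB} (1) and Proposition \ref{two}, this completes the proof of Theorem \ref{thmA}.

\section{The number of irreducible components}

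\noindent\underline{Proof of Theorem \ref{thmB} (3)}.
There are $F_{d-1}$ ordered partitions of $d$ with all parts at least 2. They all satisfy \eqref{crit}, and two different ones give the same component only if one is the reverse of the other. This proves the lower bound.

For the upper bound, embed $\cN$ in $\pp^r$. The letter $c$ denotes constants depending only on this embedding. A stable map of degree $d$ has fewer than $2d$ components. Let $\tau$ be its dual tree, with a chosen root and with degrees $d_v$ at the vertices. Let $k_v$ be the number of children of $v$, and let $G$ be the automorphism group of this weighted rooted tree.

Let $U_\tau$ be the variety of the following data. Each vertex $v$ carries an $(r+1)$-tuple $f_v(t)$ of polynomials of degree at most $d_v$, defining a map $\pp^1\to\cN$ of degree $d_v$. The children $w$ of $v$ carry distinct numbers $t_w$, and $f_v(t_w)$ is the coefficient of $t^{d_w}$ in $f_w$. Gluing gives $G$-invariant maps $U_\tau\to\bM_d$ whose images cover $\bM_d$.

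The number of plane structures on $\tau$ is $\prod k_v!/|G|$, and there are at most $c^d$ weighted plane rooted trees in question. So it suffices to prove that the number $N_\tau$ of $G$-orbits of components of $U_\tau$ satisfies
\begin{equation}\label{orbits}
|G|\,N_\tau\le c^d\prod_vk_v!.
\end{equation}

By the \emph{coordinates at $v$} we mean the coefficients of $f_v$ and the elementary symmetric functions of the $t_w$, for $w$ a child of $v$. Let $Z$ be a component of $U_\tau$ with stabilizer $H\subset G$. Let $K_j\subset\cc(Z)$ be generated by the coefficients of $f_v$ for $v$ of depth at most $j$, and the $t_w$ for $w$ of depth at most $j+1$. Put $K_{-1}=\cc$. Choose a transcendence basis $T_j$ of $K_j/K_{j-1}$ among the coordinates at depth $j$, and put $T=\bigcup T_j$.

Let $H_j\subset H$ be the subgroup fixing all vertices of depth at most $j$. Since siblings carry distinct numbers, $H_j/H_{j+1}$ acts faithfully on $K_j$ over $K_{j-1}(T_j)$. Hence
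\[[\cc(Z):\cc(T)]=\prod_j[K_j:K_{j-1}(T_j)]\ge|H|.\]
Over the orbit of $Z$ these degrees add up to at least $|G|$. There are at most $c^d$ sets $T$ of coordinates. So \eqref{orbits} follows if a fiber of $U_\tau\to\cc^T$ has at most $c^d\prod k_v!$ isolated points.

Put all coefficients into one projective space with hyperplane class $\eta$, and each $t_w$ into its own $\pp^1$ with class $\eta_w$. The fiber is open in an intersection of $O(d)$ hypersurfaces. The class $\Delta_i$ of each one is a bounded multiple of $\eta$, or $\eta+d_v\eta_w$ for a child $w$ of $v$, or the sum of the $\eta_w$ over the children of some $v$.

Cut by these hypersurfaces in turn, keeping the varieties which already lie in the next one. Effective classes have nonnegative coefficients. So the number of isolated points is at most the coefficient of the point class in the polynomial $\prod(1+\Delta_i)$. Evaluate this polynomial at $\eta=1$ and $\eta_w=1/(d_v+k_v)$, where $v$ is the parent of $w$. Each factor is bounded, so the coefficient is at most
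\[c^d\prod_v(d_v+k_v)^{k_v}\le c^d\prod_ve^{d_v+k_v}k_v!.\]
Since $\sum(d_v+k_v)<3d$, this proves \eqref{orbits}. \qed

\section{Configurations of lines and singularities}

We prove Theorem \ref{thmC} by encoding a plane configuration in a stable map. The reduction to configurations follows \cite{Vakil}.

\subsection{Incidence schemes}
A \emph{configuration} consists of distinct points $v_1,\dots,v_k$ and distinct lines $\ell_1,\dots,\ell_m$ in $\pp^2$. Put $I_a=\{i\mid v_a\in\ell_i\}$. The configuration is a point of the \emph{incidence scheme} in $(\pp^2)^k\times(\pp^{2\vee})^m$ defined by the conditions $v_a\in\ell_i$ for $i\in I_a$. The Mn\"ev--Sturmfels theorem, in the form proved by Lee and Vakil \cite{LV}, gives a configuration at which the incidence scheme has the singularity type of $(V_\cc,p)$.

This type is unchanged if we delete a point lying on at most one line, or add a point lying on exactly two. It is also unchanged if we add a general line, or three general concurrent lines with their common point. So we may assume the following.
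\begin{enumerate}
\item[(a)] $m\ge7$ is odd, and fewer than $m/2$ of the lines pass through any point of $\pp^2$.
\item[(b)] $|I_a|\ge2$ for all $a$, and the values 2 and 3 both occur.
\item[(c)] Each line contains at least two of the points, and $v_1,v_2,v_3$ are not collinear.
\end{enumerate}

Choose affine coordinates $(t,q)$ in which $\ell_i$ has equation $q=\alpha_i+\beta_it$ and $v_a=(t_a,q_a)$, with the $t_a$ distinct. There is a unique substitution $q\mapsto\lambda q+\mu+\mu't$ making $q_1=q_2=0$ and $q_3=1$. So our singularity type occurs on the scheme
\[\mathbf I=\{(\alpha_i,\beta_i,t_a,q_a)\mid q_a=\alpha_i+\beta_it_a\text{ for }i\in I_a,\ q_1=q_2=0,\ q_3=1\}.\]

\subsection{The stable map}
Let $X$ be any curve of genus $g\ge g_0:=km$. Choose general points $y_1,\dots,y_m\in X$ and put $D=\sum y_i$. Specializing all $y_i$ to one non-Weierstrass point shows that
\begin{equation}\label{h0}
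h^0(\cO_X(kD))=1.
\end{equation}
Choose $\xi$ with $A_\xi=\cO_X(D)$. The principal parts along $D$ form $H^0(\cO_D)=\cc^m$, and the kernel of $\partial$ is spanned by $\mathbf1=(1,\dots,1)$. By (a) the vectors $\alpha=(\alpha_i)$, $\beta=(\beta_i)$ and $\mathbf1$ are linearly independent. So
\begin{equation}\label{line}
e(t)=\partial(\alpha+t\beta),\qquad e(\infty)=\partial\beta
\end{equation}
is a line in $\pp_\xi$.

\begin{lemma}
This line lies in $\pp_\xi^\circ$.
\end{lemma}

\begin{proof}
Let $\gamma$ be $\alpha+t\beta$ or $\beta$, and suppose that $\partial\gamma$ is unstable. Then $\partial\gamma=\partial\pi$ for a principal part $\pi$ along a divisor $D'$ of degree $(m-1)/2$. So $\gamma-\pi$ is the principal part of a rational function $\varphi$. Suppose $j$ of the points $y_i$ lie in $D'$. Then $n=\deg\varphi\le(m-1)/2-j$, and $\varphi(y_i)=\gamma_i$ for the other $m-j\ge n+(m+1)/2$ points.

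If $\varphi$ is constant, this contradicts (a). Otherwise, by Clifford's theorem, such maps $\varphi$ depend on at most $h^0(\varphi^*T\pp^1)\le n+1$ parameters. The pairs $(\varphi,t)$ then depend on at most $n+2$. Each pair determines more than $n+2$ of the $y_i$ up to finitely many choices. This is impossible for general $y_i$.
\end{proof}

Let $f_0:\pp^1\to\cN$ be the resulting map, of degree $m$. For each $a$ put
\begin{equation}\label{marks}
D_a=\sum_{i\notin I_a}y_i,\qquad\pi_a=\alpha+t_a\beta-q_a\mathbf1.
\end{equation}
Then $\pi_a$ generates $A_\xi^{-1}(D_a)/A_\xi^{-1}$, and $\partial\pi_a=e(t_a)$. By Lemma \ref{pp} it defines a subbundle of $f_0(t_a)$, with quotient $\xi_a$ say. This is a point $z_a\in P_{s_a}$ over $f_0(t_a)$, where
\[A_{\xi_a}=\cO_X(2D_a-D),\qquad s_a=m-2|I_a|\ge1.\]
By \eqref{h0} we have $H^0(\cO_X(D_a))=\cc$, and so $H^0(A_{\xi_a})=0$.

The tangent vector of $f_0$ at $t_a$ has nonzero image in $H^1(A_{\xi_a})$. Indeed, by Lemma \ref{pp} (2) this image is, up to scale, the coboundary of $(\beta_i)_{i\in I_a}$ for the sequence
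\[0\to\cO_X(2D_a-D)\to\cO_X(D_a)\to\cO_{D-D_a}\to0.\]
It vanishes only if these $\beta_i$ are all equal. But they are the slopes of at least two distinct lines through $v_a$.

Choose integers $n_a\ge2$ and general smooth rational curves $B_a\subset\pp_{\xi_a}$ of degree $n_a$ through $z_a$. They avoid the unstable loci, which have codimension at least $g$. Attach $B_a$ to $f_0$ at $t_a$. We obtain a stable map $f$ of degree $m+\sum n_as_a$. By (b) the coprime integers $m-4$ and $m-6$ occur among the $s_a$. So every degree $d\ge d_0$ is attained, with $d_0$ depending only on the configuration.

An automorphism of $f$ is the identity on the central component, by the uniqueness of \eqref{bros}. It is then the identity on each $B_a$, since it fixes the node and $f|_{B_a}$ is an immersion.

\subsection{Its deformations}
Let $\mathcal G$ be the functor of deformations of $(f_0,(t_a,z_a)_a)$ over Artin local rings, subject to $\theta(z_a)=f_0(t_a)$.

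\begin{lemma}\label{iso}
$\mathcal G$ is isomorphic to the formal completion of $\mathbf I\times X^m$ at our point.
\end{lemma}

\begin{proof}
The bundle $\cO(-1)$ has no cohomology on a line. So by \eqref{tan}, $d\theta$ induces isomorphisms on cohomology along the line \eqref{line}, and deformations of $f_0$ lift uniquely to $P_m$. The map $\xi\mapsto A_\xi$ is \'etale. Hence, by Lemma \ref{pp} (1), an element of $\mathcal G(R)$ is an isomorphism class of deformations of the following data:
\begin{itemize}
\item a line bundle $A$ on $X_R$, classes $e_0,e_1\in H^1(A^{-1})$, and elements $t_a\in R$;
\item relative divisors $D_a$, and generators $\pi_a$ of $A^{-1}(D_a)/A^{-1}$ satisfying $\partial\pi_a=e_0+t_ae_1$.
\end{itemize}
Formulas \eqref{line} and \eqref{marks} attach such data to any $R$-point of the completion of $\mathbf I\times X^m$. We construct the inverse.

Put $D'=\sum D_a$. Define principal parts $\alpha,\beta$ along $D'$ by requiring $\pi_a=\alpha+t_a\beta$ for $a=1,2$. Then $\partial\alpha=e_0$ and $\partial\beta=e_1$. So $\alpha+t_a\beta-\pi_a$ is the principal part of a unique $\psi_a\in H^0(A^{-1}(D'))$.

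On the closed fiber this space of sections is one-dimensional by \eqref{h0}, and $\psi=\psi_3$ reduces to the constant function 1. By cohomology and base change, $H^0(A^{-1}(D'))$ is free with basis $\psi$. Write $\psi_a=q_a\psi$. Then $q_1=q_2=0$, $q_3=1$ and
\begin{equation}\label{lin}
\pi_a=\alpha+t_a\beta-q_a[\psi],
\end{equation}
where $[\psi]$ is the principal part of $\psi$.

Fix $i$. By (c) we can choose points $v_a,v_{a'}$ on $\ell_i$ and a point $v_b$ not on it. The corresponding three vectors $(1,t,q)$ form a basis of $R^3$. So by \eqref{lin}, each of $\alpha,\beta,[\psi]$ is an $R$-linear combination of $\pi_a,\pi_{a'},\pi_b$. Near $y_i$ the parts $\pi_a$ and $\pi_{a'}$ vanish, while $D_b$ is a single section of $X_R$. Call this section $y_i$ again, and put $D=\sum y_i$.

We have shown that $\alpha,\beta,[\psi]$ are principal parts along $D$. In particular $\psi$ is a section of $A^{-1}(D)$. It vanishes nowhere on the closed fiber, so it identifies $A$ with $\cO(D)$. Now $\alpha,\beta\in H^0(\cO_D)=R^m$ and $[\psi]=\mathbf1$. The vanishing of $\pi_a$ near $y_i$ for $i\in I_a$ says that $q_a=\alpha_i+\beta_it_a$.

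Thus we have an $R$-point of $\mathbf I\times X^m$. The divisor $D_a$ is defined by the annihilator of $\pi_a$, so it equals $\sum_{i\notin I_a}y_i$. The two constructions are therefore mutually inverse.
\end{proof}

\noindent\underline{Proof of Theorem \ref{thmC}}.
Apply Lemma \ref{rigid} to the components $B_a$ of $f$. Each carries one node $p$, and $H^0(N_a(p))=0$ because $n_a\ge2$. We saw that $w_{a,p}\ne0$, so the hypothesis of the lemma holds.

Hence a deformation of $f$, together with a parametrization of its central component, is the same as an element of $\mathcal G$ together with deformations of the maps $B_a\to P_{s_a}$ through the points $z_a$. Forgetting the parametrization is smooth. Forgetting the $B_a$ is smooth by \eqref{convex}. So $(\bM_d,f)$ has the singularity type of $\mathcal G$. By Lemma \ref{iso} this is the type of $(V_\cc,p)$. \qed

\end{document}
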